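\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\dd}{\mathbf d}
\newcommand{\mm}{\mathbf m}
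\newcommand{\ba}{\mathbf a}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title[An exact decomposition theorem for moduli of representations]{An exact decomposition theorem for moduli of representations of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14L24, 14D20}
\keywords{moduli spaces, representations of algebras, symmetric powers}

\begin{abstract}
Chindris and Kinser showed, in characteristic zero, that each irreducible component of a moduli space of representations receives a finite birational morphism from a product of symmetric powers. Their morphism is an isomorphism if the component is normal. We determine exactly when it is an isomorphism, for every finite-dimensional algebra and in every characteristic, by computing all its scheme-theoretic fibers from a single commutative group. When the summands have no strictly semistable points, the condition is that their moduli spaces form a forest and have independent tangent spaces where they meet. In general the answer can depend on the multiplicities in any monotone way, and in characteristic zero it is undecidable whether all multiplicities give isomorphisms.
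\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context and motivation}
We work over an algebraically closed field $K$ of arbitrary characteristic. Let $A=KQ/I$ be a finite-dimensional algebra and fix a weight $\theta\in\ZZ^{Q_0}$. A point of King's moduli space of $\theta$-semistable representations records a list of $\theta$-stable composition factors, which we call its \emph{stable factors}. If these factors move independently in several families, one expects the moduli space to be a product of symmetric powers of the moduli spaces of the families.

Chindris and Kinser \cite[Theorem 1]{CK} confirmed this up to a finite birational morphism $\Psi$, in characteristic zero. They deduced the product formula for normal components, and gave an example in which it fails because two families intersect. Normality is not necessary for the formula, and it can be hard to verify, since it concerns representations whose dimension grows with the multiplicities. Our aim is to replace it by a necessary and sufficient condition which involves only the families of stable factors.

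\subsection{Statement of main results}
For a closed $\GL(\dd)$-invariant subvariety $C\subseteq\rep(A,\dd)$, let $\M(C)$ be the reduced image of its semistable locus in King's moduli space for $Q$. In characteristic zero this is the space $\M(C)^{ss}_\theta$ of \cite{CK}; for positive characteristic see Remark \ref{rem:charp}. Put $\M(A,\dd)=\M(\rep(A,\dd))$ and $\M=\coprod_{\dd}\M(A,\dd)$.

Let $C_i\subseteq\rep(A,\dd_i)$, $1\le i\le r$, be distinct irreducible components, each containing a stable representation. Write $X_i=\M(C_i)$, and let $X=\coprod_iX_i$ be their \emph{disjoint} union. For $\mm\in\NN^r$, direct sum defines a morphism
\[
\Psi_\mm\colon S^\mm X:=\prod_{i=1}^rS^{m_i}(X_i)\longrightarrow\M(C_\mm),
\qquad C_\mm:=\overline{C_1^{\oplus m_1}\oplus\cdots\oplus C_r^{\oplus m_r}}.
\]
We regard points of $S^\mm X$ as effective zero-cycles $D=\sum n_x\,x$ on $X$.

A \emph{$\theta$-matrix of degree $n\geq0$} is a matrix $h$ over $A$, with rows and columns labelled by vertices, subject to two conditions. Each entry is a combination of paths from its column label to its row label, and each vertex $v$ labels $n\theta(v)$ more columns than rows. The two lists of labels are the \emph{shape} of $h$. Evaluation on representations gives a semi-invariant $c^h(M)=\det M(h)$. For a finite scheme $Z$ with a morphism to $\M$, define the \emph{norm group}
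\[
N_Z=\bigl\{(c^h/c^{h'})|_Z\ :\ h,h'\text{ have the same shape and }c^h,c^{h'}\text{ vanish nowhere on }Z\bigr\}.
\]
It is a closed subgroup of $\OO(Z)^\times$, and it is the group of determinants of invertible matrices over a finite-dimensional algebra (Lemmas \ref{lem:span} and \ref{lem:norm}). As $Z$ runs over the finite closed subschemes of $X$, put
\[
J_Z=\OO(Z)^\times\big/\bigl((K^\times)^r\cdot N_Z\bigr),\qquad J=\varprojlim J_Z,\qquad K[J]=\bigcup_ZK[J_Z].
\]
Here $(K^\times)^r$ is the group of locally constant units on $X$. The group $J$ does not depend on $\mm$. For a cycle $D=\sum n_x\,x$ supported on $Z$, write $u(D)=\prod u(x)^{n_x}$. If $D$ is effective, set
\[
L_Z(D)=\{f\in K[J_Z]\ :\ u\mapsto u(D)f(u)\text{ is a polynomial on the vector space }\OO(Z)\},
\]
and let $L(D)=\bigcup_ZL_Z(D)$. Thus $L(D)$ is the space of functions on $J$ with poles bounded by $D$. It contains the constants.

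\begin{theorem}\label{thm:main}
Let $A$ be a finite-dimensional algebra, and keep the notation above.
\begin{enumerate}[(a)]
\item The morphism $\Psi_\mm$ is finite and surjective. Every irreducible component of $\M$ has the form $\M(C_\mm)$ for suitable $C_i$ and $\mm$.
\item Let $\mm=\mm'+\mm''$. Direct sum gives an isomorphism
\[
\M(C_{\mm'})\times\M(C_{\mm''})\simeq\M(C_\mm)
\]
if one space on the left is a point. It also does so if the stable factors common to these two spaces can be listed as $T_1,\dots,T_l$, $l\ge0$, with linearly independent dimension vectors and $\Ext^1_A(T_a,T_b)=0$ for $a\ge b$.
\item The morphism $\Psi_\mm$ is birational, and its scheme-theoretic fiber through any point $D$ has length $\dim L(D)$. Consequently,
\[
\Psi_\mm\text{ is an isomorphism}\iff L(D)=K\text{ for every }D\in S^\mm X,
\]
and $\Psi_\mm$ is an isomorphism for every $\mm$ if and only if $J$ is trivial.
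\item Suppose that every semistable representation in each $C_i$ is stable, and that all $m_i\ge1$. Then $\Psi_\mm$ is an isomorphism if and only if:
\begin{itemize}
\item[(T1)] the bipartite graph joining $i\in\{1,\dots,r\}$ to $y\in\M$ whenever $y\in X_i$ has no cycle;
\item[(T2)] for each $y\in\M$, the sum of the Zariski tangent spaces $T_yX_i\subseteq T_y\M$, over the $X_i$ containing $y$, is direct.
\end{itemize}
\end{enumerate}
\end{theorem}

The conditions in (d) do not involve $\mm$, and they allow the $X_i$ to be arbitrarily singular. They hold automatically if the $\dd_i$ are distinct. In characteristic zero, (c) becomes a condition on composition factors together with a linear condition on traces (Corollary \ref{cor:trace}). It also characterizes the normal components, and those which are abstractly isomorphic to $S^\mm X$ (Corollary \ref{cor:normal}).

One would like a criterion as simple as (d) in the presence of strictly semistable points. Our second result shows that there is none.

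\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item A set $\Omega\subseteq\NN^r$ has the form $\{\mm:\Psi_\mm\text{ is an isomorphism}\}$ if and only if it contains the unit vectors and is closed downwards. Every such set occurs with the $X_i$ pairwise disjoint in $\M$ and isomorphic to $\PP^1$.
\item In characteristic zero, no algorithm decides, from $(A,\theta,C_1)$ defined over $\mathbb Q$, whether $\Psi_m$ is an isomorphism for all $m$. This remains so if $X_1$ is required to be a projective space and all $\Psi_m$ to be bijective.
\end{enumerate}
In both parts one may require that $\operatorname{rad}^3A=0$ and that every $\M(C_\mm)$ is an irreducible component of $\M$.
\end{theorem}

\subsection{Relation to existing literature}
The product formula for path algebras of acyclic quivers is due to Derksen and Weyman \cite{DW}. It was extended under normality assumptions in \cite{Chi,CC} and then in \cite{CK}. In characteristic zero, part (a) of Theorem \ref{thm:main}, the removal of orbit closures contained in (b), and the birationality in (c) are the content of \cite[Theorem 1]{CK}. The removal of orbit closures goes back to Bobi\'nski \cite{Bob}. The later applications \cite{CCKW,KL,Gil} proceed by proving normality for particular classes of algebras. We know of no earlier necessary and sufficient condition for arbitrary algebras.

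Vaccarino \cite{Vac} identified symmetric powers of a commutative algebra with rings generated by determinants, and Ziplies \cite{Zip} studied the corresponding question for Azumaya algebras. These are affine counterparts of the case $r=1$ of (d). A related local statement for sheaves appears in \cite{BC}. Lemma \ref{lem:norm} combines Cramer's rule for universal localizations \cite{Sch} with an argument familiar from Chenevier's theory of determinants \cite{Che}. The group $J$ is modelled on the affine part of a generalized Jacobian \cite{Ser}. The algebras of Section \ref{sec:examples} elaborate on Hille's realization of projective varieties as moduli of thin representations \cite{Hil}. Encoding Diophantine equations by Euler operators is a known device; see \cite{Adl,DL}.

\section{Background}
\subsection{Moduli spaces of representations}\label{sec:moduli}
Varieties are reduced but may be reducible. A representation $M$ is \emph{semistable} if $\theta(M)=0$ and $\theta(M')\le0$ for all subrepresentations $M'$, where $\theta$ is evaluated on dimension vectors. It is \emph{stable} if moreover $M\neq0$ and the inequality is strict for $0\ne M'\ne M$. King \cite{King} showed that
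\[
\M(Q,\dd)=\Proj\bigoplus_{n\ge0}\SI(Q,\dd)_{n\theta}
\]
is a good quotient of the semistable locus of $\rep(Q,\dd)$, and that two representations have the same image exactly when they have the same stable factors. We use three standard consequences.

First, $\M(C)$ is closed in $\M(Q,\dd)$. It is projective, because $\M(Q,\dd)$ is projective over the affine quotient of $\rep(Q,\dd)$, where $\rep(A,\dd)$ maps to a single point.

Second, a product of good quotients is a good quotient. Hence direct sum induces morphisms $\M(Q,\dd')\times\M(Q,\dd'')\to\M(Q,\dd'+\dd'')$. Restricting these and passing to symmetric powers gives $\Psi_\mm$.

Third, $\PGL(\dd)$ acts properly on the stable locus, with trivial stabilizer schemes. So the quotient map is a principal bundle there \cite[Corollary 2.5 and Proposition 0.9]{MFK}. Preimages of reduced subschemes under a smooth map are reduced. Therefore $\rep(A,\dd)^{ss}_\theta\to\M(A,\dd)$ is also a principal bundle over the stable points.

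\subsection{Semi-invariants}
The following form of the First Fundamental Theorem allows oriented cycles and any characteristic.

\begin{theorem}[Domokos--Zubkov \cite{DZ}]\label{thm:FFT}
If $\theta(\dd)=0$, then $\SI(Q,\dd)_{n\theta}$ is spanned by the functions $c^h$, where $h$ is a $\theta$-matrix of degree $n$ over $KQ$.
\end{theorem}

The spanning set in \cite{DZ} consists of the coefficients of such determinants with respect to scalar parameters. This gives the same span, as $K$ is infinite. The weight outside the support of $\dd$ can be adjusted by adding zero rows and columns.

We say that $h$ is \emph{invertible on} a subset of $\M$ if $c^h$ vanishes nowhere on it. Given finitely many points, Theorem \ref{thm:FFT} applied to their direct sum provides a $\theta$-matrix of positive degree which is invertible on all of them. Two $\theta$-matrices of equal degree acquire the same shape after adding identity blocks and permuting the rows and columns of one of them.

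\subsection{$\theta$-stable decompositions}
In the terminology of \cite{CK}, an irreducible invariant subvariety $C$ has $\theta$-stable decomposition $m_1C_1\dotplus\cdots\dotplus m_rC_r$ if the direct sum of the stable factors of its general member lies in $\bigoplus C_i^{\oplus m_i}$. In that case $\M(C)\subseteq\M(C_\mm)$, with equality if $\M(C)$ is an irreducible component.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The image of $\Psi_\mm$ is dense by the definition of $C_\mm$, and closed because $S^\mm X$ is projective. A finite list of stable factors can be divided into groups in only finitely many ways, so $\Psi_\mm$ has finite fibers and is finite. Finally, each $\M(A,\dd)$ is covered by finitely many irreducible closed sets of the form $\M(C_\mm)$, by the Jordan--H\"older theorem.
\end{proof}

\subsection{Symmetric powers}\label{sec:sym}
Let $Z=\coprod Z_i\subseteq X$ be a finite subscheme. Then
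\[
\OO(S^\mm Z)=\bigotimes_i\bigl(\OO(Z_i)^{\otimes m_i}\bigr)^{S_{m_i}}.
\]
Since surjections of vector spaces split, $S^\mm Z$ is a closed subscheme of $S^\mm X$. Consider the multiplicative map
\[
\gamma\colon\OO(Z)\to\OO(S^\mm Z),\qquad\gamma(u)=\textstyle\bigotimes_iu_i^{\otimes m_i}.
\]
The value of $\gamma(u)$ at $D$ is $u(D)$. In any characteristic the dual of $(V^{\otimes m})^{S_m}$ is $\Sym^m(V^*)$. Hence $\lambda\mapsto\lambda\circ\gamma$ identifies $\OO(S^\mm Z)^*$ with the space of forms of multidegree $\mm$ on $\OO(Z)=\prod\OO(Z_i)$. In particular, the elements $\gamma(v)$ with $v$ a unit span $\OO(S^\mm Z)$.

\begin{lemma}\label{lem:exhaust}
Let $F\subseteq S^\mm X$ be a finite subscheme whose points are cycles supported in a finite set $E\subseteq X$. Then $F\subseteq S^\mm Z$ for some finite subscheme $Z$ with support $E$.
\end{lemma}

\begin{proof}
Replace each $X_i$ by an affine neighborhood of $E\cap X_i$. The extension $T=\OO(S^\mm X)\subseteq T'=\OO(\prod X_i^{m_i})$ is finite. Let $\mathfrak b\subseteq T$ be the ideal of $F$. By the Artin--Rees lemma, $T\cap\mathfrak b^kT'\subseteq\mathfrak b$ for some $k$. If $Z$ is a sufficiently thick infinitesimal neighborhood of $E$, then the ideal of $\prod Z_i^{m_i}$ lies in $\mathfrak b^kT'$. Its intersection with $T$ is the ideal of $S^\mm Z$, which therefore lies in $\mathfrak b$.
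\end{proof}

\section{Splitting off summands}
We first relate norm groups to finite-dimensional algebras, and then use this to prove Theorem \ref{thm:main}(b).

\subsection{Norm groups}
In this subsection $Z$ is any finite scheme with a morphism to $\M$.

\begin{lemma}\label{lem:span}
The set $N_Z$ is a closed connected subgroup of $\OO(Z)^\times$. If $Z$ maps into one $\M(A,\dd)$, then the linear span of $N_Z$ is the coordinate ring of the scheme-theoretic image of $Z$. The span is unchanged if $h$ and $h'$ are also required to be invertible on a given finite set $E\subseteq\M$.
\end{lemma}

\begin{proof}
Taking block sums multiplies ratios, and exchanging $h$ with $h'$ inverts them. So $N_Z$ is a group. The permitted pairs of a given shape form an open subset of a vector space, whose image contains $1$ if it is nonempty. A group generated by such images is closed and connected \cite[Proposition 2.2]{Bor}.

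Every element of $N_Z$ comes from the image of $Z$. Conversely, choose $h_0$ of positive degree, invertible on $Z$ and $E$. The locus $c^{h_0}\ne0$ in $\M(A,\dd)$ is closed in a standard affine open subset of $\M(Q,\dd)$. By Theorem \ref{thm:FFT}, its coordinate ring is spanned by functions $c^h/(c^{h_0})^n$. Up to sign, each of these is a ratio $c^h/c^{h'}$ with $h,h'$ of the same shape and $h'$ invertible on $Z$ and $E$. For fixed $h'$ the ratio depends polynomially on $h$. So the span is unchanged when $h$ is confined to the dense open set of matrices invertible on $Z$ and $E$.
\end{proof}

Fix a $\theta$-matrix $h_0$ of degree $n_0>0$ which is invertible on $Z$, and let $\M_0\subseteq\M$ be the locus $c^{h_0}\neq0$. Let $B$ be the universal localization of $A$ at $h_0$, obtained by adjoining the entries of an inverse of $h_0$. This algebra is finitely generated. Its finite-dimensional modules form the full subcategory of $A$-modules $M$ with $M(h_0)$ invertible. Such an $M$ is semistable, and its $B$-submodules are the subrepresentations on which $\theta$ vanishes. Thus its composition factors over $B$ are its stable factors.

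\begin{lemma}\label{lem:norm}
\leavevmode
\begin{enumerate}[(a)]
\item For $b\in\Mat_n(B)$, the rule $M\mapsto\det M(b)$ defines a regular function $\det b$ on $\M_0$. The group $N_Z$ is generated by those restrictions $\det_Zb$ which are units.
\item There is a finite-dimensional quotient $B_Z=B/\mathfrak a_Z$, whose simple modules are the stable factors of the points of $Z$, such that $\det_Zb$ depends only on the image of $b$ in $\Mat_n(B_Z)$.
\end{enumerate}
Thus $N_Z$ is the union of the images of the homomorphisms of algebraic groups $\det_Z\colon\GL_n(B_Z)\to\OO(Z)^\times$.
\end{lemma}

\begin{proof}
(a) Consider the labelled matrices over $B$ of the form $pg^{-1}q$, where $p,q$ have entries in $A$ and $g$ is a $\theta$-matrix invertible over $B$. They include $h_0^{-1}$ and all matrices over $A$. They are closed under sums, by using $g\oplus g'$, and under products, since
\[
pg^{-1}q\cdot p'g'^{-1}q'=\begin{pmatrix}p&0\end{pmatrix}\begin{pmatrix}g&-qp'\\0&g'\end{pmatrix}^{-1}\begin{pmatrix}0\\q'\end{pmatrix}.
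\]
So every matrix over $B$ has this form. For $b=pg^{-1}q\in\Mat_n(B)$, the Schur complement formula gives
\[
\det b=c^h/c^{h'},\qquad h=\begin{pmatrix}g&q\\-p&0\end{pmatrix},\quad h'=\begin{pmatrix}g&0\\0&1\end{pmatrix}.
\]
Hence $\det b$ is regular, and $\det_Zb\in N_Z$ if it is a unit.

Conversely, let $h,h'$ of degree $k$ define an element of $N_Z$. Add to both of them $n_0-1$ copies of $h'$ and a suitable identity block. This preserves their ratio and gives them the shape of a matrix $h_1$ obtained from $h_0^{\oplus k}\oplus1$ by permutations. Then $c^h/c^{h'}=\det(h_1^{-1}h)/\det(h_1^{-1}h')$, and both matrices on the right can be padded by identity blocks to lie in some $\Mat_n(B)$.

(b) Let $\mathfrak r\subseteq B$ be the common annihilator of the stable factors in question. Let $e$ bound the total dimensions of the representations at the points of $Z$, and let $k$ be the length of $Z$. Define $\mathfrak a_Z$ to be the ideal generated by all $\rho^{ek}$ with $\rho\in\mathfrak r$. Since $\mathfrak r$ has finite codimension, $B_Z$ is algebraic of bounded degree. A finitely generated algebra with this property is finite-dimensional \cite[\S6.4]{Her}. The ideal $\mathfrak r/\mathfrak a_Z$ is nil, so $B_Z$ has the stated simple modules.

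Now work in one dimension vector, and let $\m\subseteq\OO(\M_0)$ be the ideal of functions vanishing at the points of $Z$. By (a) and interpolation, $\det(b+\sum t_jb_j)$ is a polynomial in the $t_j$ with coefficients in $\OO(\M_0)$, for any matrices $b,b_j$ over $B$. In particular, for $\rho\in\mathfrak r$ the nonleading coefficients of the characteristic polynomial of $M(\rho)$ lie in $\m$. By the Cayley--Hamilton theorem, $M(\rho)^{ek}$ is a polynomial in $M(\rho)$ with coefficients in $\m^k$. So if $b'\equiv b$ modulo $\mathfrak a_Z$, then
\[
M(b')=M(b)+\sum_js_jM(b_j)\qquad\text{for some }s_j\in\m^k,\ b_j\in\Mat_n(B).
\]
It follows that $\det b'-\det b\in\m^k$, and $\m^k$ restricts to zero on $Z$.
\end{proof}

\subsection{Splitting the moduli space}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Put $Y'=\M(C_{\mm'})$ and $Y''=\M(C_{\mm''})$. The morphism $\Phi\colon Y'\times Y''\to\M(C_\mm)$ is proper and surjective, with reduced target. It suffices to show that it is injective on points and on tangent vectors.

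Suppose $Y''=\{y\}$, and let $Z\subseteq Y'$ be finite. By Lemma \ref{lem:span}, $\OO(Z)$ is spanned by ratios $u=c^h/c^{h'}$ with $h,h'$ invertible on $Z$ and at $y$. Since $\Phi^*u=u(y)u$, the restriction of $\Phi$ to $Z$ is a closed immersion, as required.

Now assume the second hypothesis. If $y_1'\oplus y_1''=y_2'\oplus y_2''$, then $y_1'-y_2'=y_2''-y_1''$ in the free abelian group on the stable modules. This element is a combination of the $T_a$ and has dimension vector zero, so it vanishes. Thus $\Phi$ is injective.

Let $(v',v'')$ be a tangent vector killed by $\Phi$. View $v'$ and $v''$ as morphisms $\Spec K[\varepsilon]/(\varepsilon^2)\to\M$, and choose one $h_0$ for both. Lemma \ref{lem:norm} gives quotients $B'=B/\mathfrak a'$ and $B''=B/\mathfrak a''$. The logarithmic derivatives of $\det$ along $v'$ and $v''$ are homomorphisms
\[
\chi'\colon\GL_n(B')\to\mathbb G_a,\qquad\chi''\colon\GL_n(B'')\to\mathbb G_a.
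\]
We have $\chi'(b)+\chi''(b)=0$ whenever $b\in\Mat_n(B)$ is invertible over both quotients. Put $B_0=B/(\mathfrak a'+\mathfrak a'')$. Since $B\to B'\times_{B_0}B''$ is surjective, $\chi'$ vanishes on the kernel of the surjection $\GL_n(B')\to\GL_n(B_0)$.

The simple $B_0$-modules are among the $T_a$, and nonsplit extensions over $B_0$ remain nonsplit over $A$. So the quiver of $B_0$ has no oriented cycle, and $e\Mat_n(B_0)e=K$ for every primitive idempotent $e$. A maximal torus of $\GL_n(B_0)$ is therefore its own centralizer. A connected linear group is generated by the centralizers of its maximal tori, so $\GL_n(B_0)$ is generated by tori. These lift to tori of $\GL_n(B')$, on which $\chi'$ vanishes. Hence $\chi'=0$ for all $n$. Lemmas \ref{lem:norm} and \ref{lem:span} give $v'=0$, and likewise $v''=0$.
\end{proof}

\section{The product decomposition}
\subsection{Outline of proof completion}
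Write $F_D$ for the scheme-theoretic fiber of $\Psi_\mm$ through $D$. The rest of Theorem \ref{thm:main} follows from two propositions, which we prove in the next subsection.

\begin{prop}\label{prop:fiber}
If $D$ is supported on the finite subscheme $Z\subseteq X$, then there is a natural isomorphism $\OO(F_D\cap S^\mm Z)^*\simeq L_Z(D)$.
\end{prop}

\begin{prop}\label{prop:stable}
Let $Z\subseteq X$ be a finite subscheme supported at stable points, with scheme-theoretic image $\overline Z\subseteq\M$. Then $N_Z=\OO(\overline Z)^\times$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:exhaust}, $F_D\subseteq S^\mm Z$ for all large $Z$. So Proposition \ref{prop:fiber} gives $\OO(F_D)^*\simeq L(D)$. By Nakayama's lemma, a finite surjection onto a reduced variety is an isomorphism over a neighborhood of a point exactly when the fiber there has length one. This proves the criterion for a given $\mm$. The criterion for all $\mm$ follows because $K[J]=\bigcup_DL(D)$.

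For birationality, let $X^\circ\subseteq X$ be the set of stable points whose image in $\M$ lies on only one $X_i$. It is open and dense, since the $C_i$ are distinct irreducible components and a stable point represents a single orbit. Let $D$ be supported in $X^\circ$. Any cycle in $F_D$ has $\sum m_i$ points and the same total number of stable factors. So all its points are stable, and it equals $D$. By Lemma \ref{lem:exhaust}, $F_D\subseteq S^\mm Z$ for some finite $Z\subseteq X^\circ$. As $Z\to\M$ is a closed immersion, Proposition \ref{prop:stable} shows that $J_Z$ is trivial. Hence $F_D$ has length one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Suppose the graph has a cycle $i_1,y_1,\dots,i_k,y_k$, where $y_j\in X_{i_j}\cap X_{i_{j+1}}$ and indices are taken modulo $k$. Placing each $y_j$ on $X_{i_j}$, or each $y_j$ on $X_{i_{j+1}}$, gives two different zero-cycles on $X$ with the same stable factors. They have the same multidegree, which is at most $\mm$. Adding a common cycle to both shows that $\Psi_\mm$ is not injective.

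Suppose next that $\sum v_i=0$ is a nontrivial relation with $v_i\in T_yX_i$. Let $x_i\in X$ be the copy of $y$ on $X_i$. Then $u\mapsto\sum v_i(u)/u(x_i)$ is a nonzero homomorphism $\OO(Z)^\times\to\mathbb G_a$ for large $Z$. It vanishes on locally constant units and on units pulled back from $\M$. So it is a nonconstant element of $L(D)$ for any $D\ge\sum x_i$, and $\Psi_\mm$ is not an isomorphism.

Conversely, assume (T1) and (T2), and let $Z\subseteq X$ be finite. Fix a point $y$ of $\overline Z$, and let $\mathfrak n_i$ be the maximal ideals of the local rings of $Z$ at the points above $y$. The ring $\OO_{\M,y}$ maps to the local Artin algebra $K\oplus\bigoplus_i\mathfrak n_i$. By (T2) this map is surjective on cotangent spaces, and hence surjective. By Proposition \ref{prop:stable}, $N_Z$ therefore consists of all units taking equal values at points with the same image in $\M$.

Now let $u$ be any unit on $Z$. There is one equation $\lambda_iu(x)=\mu_y$ for each point $x\in Z_i$ above $y$, and these equations are indexed by the edges of a finite forest, by (T1). So they have a solution with all $\lambda_i,\mu_y\in K^\times$. Thus $u\in(K^\times)^rN_Z$. Hence $J$ is trivial, and (c) applies.
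\end{proof}

\begin{remark}\label{rem:charp}
In characteristic $p$ one may also consider the intrinsic quotient $C^{ss}_\theta/\!/\GL(\dd)$. Its map to $\M(C)$ is finite and bijective, and is an isomorphism over the stable points. So the direct sum morphism for intrinsic quotients is finite and birational as well.

We use $\M(C)$ because orbit closures cannot always be removed from intrinsic quotients of invariant subvarieties. Take the Kronecker quiver with four arrows and $\theta=(1,-1)$. Let $C'$ be the closure of the set of quadruples $(E,tE,U,V)$ of $p\times p$ matrices, with $t\in K$, and let $C''$ be the orbit closure of $(1,0,0,0)$. Normalize the first matrix to be the identity; the resulting slices of $C'$ and $\overline{C'\oplus C''}$ are cones. If the invariant $t$ extended to an invariant on the second slice, the linear part of the extension would equal $1$ on all $p+1$ permutations of $(\operatorname{diag}(1,\dots,1,0),0,0)$. This is impossible, as their sum is zero.
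\end{remark}

\subsection{Proof of technical ingredients}

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
A ratio $c^h/c^{h'}$ is multiplicative on direct sums. If it restricts to $u\in N_Z$, then its pullback to $S^\mm Z$ is $\gamma(u)$. Apply Lemma \ref{lem:span} to $S^\mm Z\to\M$, taking for $E$ the image of $Z$. It shows that $\gamma(N_Z)$ spans the coordinate ring of the image of $S^\mm Z$. So the ideal of $F_D\cap S^\mm Z$ is generated by the elements $\gamma(u)-u(D)$ with $u\in N_Z$. As a vector space it is spanned by
\[
\gamma(uv)-u(D)\gamma(v),\qquad u\in N_Z,\ v\in\OO(Z)^\times.
\]
By \S\ref{sec:sym}, its annihilator in $\OO(S^\mm Z)^*$ is the space of forms $P$ of multidegree $\mm$ satisfying $P(uv)=u(D)P(v)$ for all such $u,v$.

Put $f(v)=P(v)/v(D)$. The last equation says that $f$ is invariant under $N_Z$. The condition that $P$ have multidegree $\mm$ says that $f$ is invariant under $(K^\times)^r$. Thus $P\mapsto f$ is an isomorphism onto $L_Z(D)$.
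\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
By definition $N_Z=N_{\overline Z}$ inside $\OO(Z)$. Write $\overline Z=\coprod_y\Spec R_y$ with $R_y$ local. The quotient map is smooth over the stable points (\S\ref{sec:moduli}), so each $\Spec R_y$ lifts to the representation variety. We obtain a homomorphism
\[
B\longrightarrow\prod_y\Mat_{d_y}(R_y),
\]
where $d_y$ is the total dimension at $y$. Let $\overline B$ be its image.

The points $y$ give pairwise nonisomorphic simple $B$-modules, so $\overline B$ surjects onto $\prod\Mat_{d_y}(K)$. By the Wedderburn--Malcev theorem we may conjugate so that $\overline B$ contains $\prod\Mat_{d_y}(K)$. Then $\overline B=\prod\Mat_{d_y}(R'_y)$ for subalgebras $R'_y\subseteq R_y$. Lemma \ref{lem:norm}(a) gives $N_{\overline Z}=\prod(R'_y)^\times$, and also $N_{\Spec R_y}=(R'_y)^\times$. The latter group spans $R_y$ by Lemma \ref{lem:span}. So $R'_y=R_y$.
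\end{proof}

\section{Example applications}\label{sec:examples}
\subsection{Using the criterion}

\begin{example}
Let $Y\subseteq\PP^n$ be a variety whose ideal is generated by quadrics; every projective variety has such an embedding. Take three vertices with $n+1$ arrows $1\to2$ and $n+1$ arrows $2\to3$, and impose commutativity and the quadrics of $Y$. For $\dd=(1,1,1)$ and $\theta=(2,-1,-1)$ we have $\M(A,\dd)\simeq Y$, with all points stable. So Theorem \ref{thm:main}(d) applies to the components of $Y$.

For all positive multiplicities, $\Psi_\mm$ is an isomorphism if $Y$ is irreducible, however singular, or if $Y$ is a union of two planes meeting at a point of $\PP^4$. It is not injective for two planes meeting in a line, which is the first example of \cite[\S5]{CK}. For three concurrent lines in a plane it is bijective but not an isomorphism, although any two of the lines satisfy the criterion.
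\end{example}

\begin{example}
In the special biserial example of \cite[\S5]{CK}, $X_1$ and $X_2$ are projective lines consisting of stable points. They meet once, as the two axes of the chart $\{cc'=0\}$. Theorem \ref{thm:main}(d) gives $\M(C_\mm)\simeq\PP^{m_1}\times\PP^{m_2}$ in every characteristic, without using the normality of affine Schubert varieties.
\end{example}

\begin{corollary}\label{cor:trace}
In characteristic zero, $\Psi_\mm$ is an isomorphism if and only if every $D=\sum n_x\,x\in S^\mm X$ satisfies the following two conditions.
\begin{enumerate}[(i)]
\item No other cycle in $S^\mm X$ has the same stable factors, counted with multiplicity.
\item The functions $M\mapsto\tr M(b)$, $b\in B$, span $\bigoplus_x\OO_{X,x}/(K+\m_x^{n_x+1})$.
\end{enumerate}
Here $B$ is the localization at any $\theta$-matrix of positive degree invertible on $D$.
\end{corollary}

\begin{proof}
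Condition (i) is injectivity. Take $Z$ to be a thick infinitesimal neighborhood of the support of $D$. In the proof of Proposition \ref{prop:fiber}, a form $P$ is a tangent vector at $D$ exactly when $P(uv)=u(D)P(v)+v(D)P(u)$ for all units $u,v$. So the kernel of the differential of $\Psi_\mm$ at $D$ consists of the homomorphisms $J_Z\to\mathbb G_a$ lying in $L_Z(D)$.

A homomorphism $\OO(Z)^\times\to\mathbb G_a$ has the form $f(u)=\sum_x\delta_x\log(u/u(x))$, where $\delta_x$ is a linear form on $\OO_{Z,x}/K$. Expanding the logarithm shows that $u(D)f(u)$ is polynomial exactly when $\delta_x(w^k)=0$ for all $w\in\m_x$ and $k>n_x$. By polarization this means $\delta_x(\m_x^{n_x+1})=0$. By Lemma \ref{lem:norm}, $f$ vanishes on $N_Z$ exactly when $f\circ\det_Z$ is trivial on each connected group $\GL_n(B_Z)$. This holds exactly when its differential $\sum\delta_x\circ\tr$ vanishes. So the kernel is zero if and only if (ii) holds.
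\end{proof}

\begin{corollary}\label{cor:normal}
Let all $m_i\geq1$. The variety $\M(C_\mm)$ is abstractly isomorphic to $S^\mm X$ if and only if $L(D)=K$ for all $D\in S^\mm X$. It is normal if and only if this holds and every $X_i$ is normal.
\end{corollary}

\begin{proof}
A finite birational endomorphism $\psi$ of an irreducible variety is an automorphism. Indeed, the chain $\OO\subseteq\psi_*\OO\subseteq\psi^2_*\OO\subseteq\cdots$ lies in the normalization of $\OO$, so it stabilizes; as $\psi$ is affine, this forces $\OO=\psi_*\OO$. This proves the first statement. For the second, a finite birational morphism to a normal variety is an isomorphism. Moreover, $S^\mm X$ is normal exactly when all $X_i$ are, since $X_i^{m_i}\to S^{m_i}(X_i)$ is a finite quotient which is \'etale off the diagonals.
\end{proof}

\subsection{Prescribing the norm groups}
Let $X$ be a disjoint union of $r$ projective spaces of positive dimension, and let $\Delta\subset X$ be a closed subscheme containing none of them. Let $f_1,\dots,f_s$ be morphisms from $\Delta$ to projective spaces, with isomorphisms $f_k^*\OO(1)\simeq\OO_\Delta(1)$. Assume that $(f_1,\dots,f_s)$ is a closed immersion.

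\begin{prop}\label{prop:realize}
There are an algebra $A$ with $\operatorname{rad}^3A=0$, a weight $\theta$, and stable irreducible components $C_1,\dots,C_r$ with the following properties.
\begin{enumerate}[(a)]
\item The $\M(C_i)$ are pairwise disjoint, and their union is isomorphic to $X$.
\item Every $\M(C_\mm)$ is an irreducible component of $\M$.
\item For finite $Z\subseteq X$, the group $N_Z$ is the preimage in $\OO(Z)^\times$ of $R_1^\times\cdots R_s^\times$, where $R_k\subseteq\OO(Z\cap\Delta)$ is the coordinate ring of the scheme-theoretic image $f_k(Z\cap\Delta)$.
\end{enumerate}
For data defined over $\mathbb Q$, the construction is effective.
\end{prop}

\begin{proof}
\emph{Choice of degree.} Put $H_d=H^0(X,\OO(d))$, and let $\II_d\subseteq H_d$ be the space of sections vanishing on $\Delta$. Let $\Gamma^k_d\subseteq H_d$ be the space of sections whose restriction to $\Delta$ lies in $f_k^*H^0(\OO(d))$. Choose $d=2e>0$ such that:
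\begin{enumerate}[(i)]
\item $H_d\to H^0(\Delta,\OO(d))$ is surjective, and $\II_{j+d}=H_j\II_d$ for all $j\ge0$;
\item some $g\in\II_e$ is nonzero on every component of $X$;
\item $\II_{2d}=\Gamma^k_d\,\II_d$ for all $k$.
\end{enumerate}
Conditions (i) and (ii) hold in all large degrees. If $d_0$ satisfies (i), then $\Gamma^k_{d_0}$ has no base points, so $\bigoplus\II_j$ is a finite module over $K[\Gamma^k_{d_0}]$. Hence $\II_{j+d_0}=\Gamma^k_{d_0}\II_j$ for large $j$, and (iii) holds for large multiples of $2d_0$. Over $\mathbb Q$ these conditions can be tested with Gr\"obner bases, so $d$ can be found by search. The rest of the construction is linear algebra. Note that (i) and (iii) give, by induction,
\begin{equation}\label{eq:ideal}
\II_{jd}\subseteq(\Gamma^k_d)^j\qquad(j\ge1).
\end{equation}

\emph{The algebra.} Put $V_{kk}=\Gamma^k_d$, and $V_{kl}=\II_d$ for $k\ne l$. The vertices of $Q$ are the pairs $(k,j)$ with $1\le k\le s$ and $0\le j\le2$. The arrows $(k,j-1)\to(l,j)$ form a basis of $V_{kl}$. The relations are all combinations of parallel paths of length two whose product in $H_{2d}$ is zero. Let $\theta(k,j)=1-j$, and let $\dd$ have all entries $1$.

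Evaluation at $x\in X$ gives a representation $M_x$ of dimension vector $\dd$, well defined up to isomorphism. Given a finite $Z\subseteq X$, choose $v_k\in V_{kk}$ vanishing nowhere on $Z$. Let $h_0$ be the diagonal matrix whose entries are the two copies of each $v_k$ along $(k,0)\to(k,1)\to(k,2)$. This is a $\theta$-matrix of degree one, invertible on $M_x$ for $x\in Z$. So all $M_x$ are semistable, and they define a morphism $\varphi\colon X\to\M(A,\dd)$. If $x\notin\Delta$, then every $V_{kl}$ acts nontrivially on $M_x$. A subrepresentation which is nonzero in one layer then contains all later layers, so $M_x$ is stable.

\emph{The norm groups.} Regard $Z$ as a scheme over $\M$ through $\varphi$. Over $Z\cap\Delta$, the family $(M_x)$ is a direct sum of $s$ semistable families, the $k$-th of which is defined over $R_k$. So every element of $N_Z$ restricts into $R_1^\times\cdots R_s^\times$.

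Conversely, the localization $B$ at $h_0$ contains the elements $v_k^{-1}v$, $v\in V_{kk}$, at the vertex $(k,0)$, where $M_x$ is one-dimensional. So every function in the ring $K[V_{kk}/v_k]$ is a determinant $\det b$. By \eqref{eq:ideal}, this ring contains the ideal of $\Delta$ in the affine set $v_k\neq0$, and by (i) it maps onto $R_k$. Its image in $\OO(Z)$ is therefore the full preimage of $R_k$. Lemma \ref{lem:norm}(a) now gives the formula in (c). Since $(f_1,\dots,f_s)$ is a closed immersion, the $R_k$ generate $\OO(Z\cap\Delta)$. Thus $N_Z$ spans $\OO(Z)$ for every $Z$, and $\varphi$ is a closed immersion by Lemma \ref{lem:span}.

\emph{The components.} Put $W=gH_e$ and $w=g^2\in W$. Then $W\subseteq V_{kl}$ for all $k,l$. Let $M$ be a representation on which all $2s^2$ copies of $w$ are invertible. The relations among these copies let us identify the vertex spaces of $M$ so that every copy is the identity. The relations $vw=wv$ then show that all copies of a given $v\in W$ act by the same operator. These operators commute and satisfy all quadratic relations of $W\simeq H_e$. The embedding of $X$ by $H_e$ is a union of Veronese varieties in independent subspaces, so its ideal is generated by quadrics. Hence the operators define a module over the coordinate ring of $X_g=\{g\ne0\}$. For arbitrary $v\in V_{kl}$ we have $vw\in W\cdot W$, so $v$ acts as the function $v/w$. It follows that $M$ is an iterated extension of representations $M_x$ with $x\in X_g$.

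In dimension $\dd$, the open set of such $M$ is thus a disjoint union of $r$ irreducible closed subsets, one for each $X_i$. Their closures $C_i$ are stable irreducible components with $\M(C_i)=\varphi(X_i)$, which proves (a). Invertibility of all copies of $w$ is the nonvanishing of a semi-invariant of weight $s\theta$, so it defines an open subset of $\M(A,n\dd)$. Each point of this subset lies on exactly one $\M(C_\mm)$ with $\sum m_i=n$, and each such $\M(C_\mm)$ meets it. Hence each $\M(C_\mm)$ contains a nonempty open subset of $\M$, which proves (b).
\end{proof}

\subsection{Dependence on the multiplicities}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
If $\mm$ is a unit vector, then $\Psi_\mm$ is the identity. If $D'\le D$, then $L(D')\subseteq L(D)$. So the conditions on $\Omega$ are necessary.

Conversely, let $X$ consist of $r$ copies of $\PP^1$. By Dickson's lemma, $\NN^r\setminus\Omega$ has finitely many minimal elements $\ba$, and each has $|\ba|=\sum a_i\ge2$. For each $\ba$ choose pairs of points $(p_j,q_j)$, indexed by $j\in\ZZ/|\ba|$, with $a_i$ of the pairs lying on $X_i$. Take all the points distinct, and let $\Delta$ be their reduced union. Let $f_1\colon\Delta\to\PP^1$ have the pairs $\{p_j,q_j\}$ as its nonempty fibers, and let $f_2$ have the pairs $\{q_j,p_{j+1}\}$. Then $(f_1,f_2)$ is injective, so Proposition \ref{prop:realize} applies.

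The resulting group $J$ is a torus. Its characters are the functions $u\mapsto u(E)$, where $E$ is a cycle on $\Delta$ of degree zero on every fiber of $f_1$ and $f_2$. These cycles are
\[
E=\sum_{\ba}n_\ba E_\ba,\qquad n_\ba\in\ZZ,\qquad E_\ba=\sum_j(p_j-q_j).
\]
The space $L(D)$ is spanned by the characters with $D+E\ge0$. The negative part of $E$ has multidegree $\sum|n_\ba|\,\ba$. So $L(D)\ne K$ for some $D\in S^\mm X$ exactly when $\mm\ge\ba$ for some $\ba$, that is, when $\mm\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
No algorithm decides whether a nonconstant $P\in\ZZ[t_1,\dots,t_n]$ has a zero in $\ZZ^n$ \cite{Mat}. Replacing $P$ by the product of the polynomials $P(\pm t_1,\dots,\pm t_n)$, we may assume that it has a zero in $\NN^n$ whenever it has one in $\ZZ^n$. We construct data for Proposition \ref{prop:realize}, effectively from $P$, such that $J$ is trivial exactly when $P$ has no integer zero.

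Put $\Pi=K[t_1,\dots,t_n]$ and $\ell=\deg P$. Let $E$ be the vector space with basis $\varepsilon_{\mu,i}$, where $\mu$ is a monomial of degree less than $\ell$ and $1\le i\le n$. Set
\[
R=(K\oplus E)[\eta]/(\eta^2),\qquad E^2=0.
\]
Define a linear surjection $\lambda\colon E\oplus\eta E\to\Pi_{\le\ell}$ by $\lambda(\eta\varepsilon_{\mu,i})=\mu$ and $\lambda(\varepsilon_{\mu,i})=-t_i\mu$. Put $U=\lambda^{-1}(KP)$.

Let $\Delta=\PP^n\times\Spec R$, embedded in a projective space $X$ by the sections of $\OO(1)$. For a subalgebra $R'\subseteq R$, let $\pi_{R'}$ be the map $\Delta\to\PP^n\times\Spec R'$, followed by the analogous embedding. Let $\sigma_i$ be the automorphism of $\Delta$ multiplying the homogeneous coordinate $x_i$ by $1+\eta$. On local functions on $\PP^n$ it acts by $\phi\mapsto\phi+\eta\vartheta_i\phi$, where $\vartheta_i=x_i\,\partial/\partial x_i$. For the $f_k$ we take
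\[
\pi_{K[\eta]},\qquad\pi_{K\oplus U},\qquad\pi_{K[\varepsilon_{\mu,i}]}\circ\sigma_i\quad\text{for all }\mu,i.
\]
Together they give a closed immersion, as $\eta$ and the $\varepsilon_{\mu,i}$ generate $R$. Each is injective on points, so each $R_k$ contains all idempotents of $\OO(Z\cap\Delta)$. In particular, elements of $N_Z$ take arbitrary nonzero values at the points of $Z$. The numbers $u(D)$, $u\in N_Z$, therefore separate cycles, and all $\Psi_m$ are bijective.

Passing to Lie algebras in Proposition \ref{prop:realize}(c), we see that $J$ is trivial exactly when $\sum_kR_k=\OO(Z)$ for every finite $Z\subseteq\Delta$. This can be checked at one point $y\in\PP^n$ at a time. Let $\DD_y$ be the space of linear forms on $\OO_{\PP^n,y}$ vanishing on some power of the maximal ideal. It is a $\Pi$-module through $(t_i\delta)(\phi)=\delta(\vartheta_i\phi)$. A linear form of the same kind on $\OO_{\Delta,y}$ is a linear map $\delta\colon R\to\DD_y$. It annihilates the functions pulled back by all the $f_k$ exactly when
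\[
\delta(1)=\delta(\eta)=0,\qquad\delta(U)=0,\qquad\delta(\varepsilon_{\mu,i})+t_i\,\delta(\eta\varepsilon_{\mu,i})=0.
\]
The second condition says that $\delta=\bar\delta\circ\lambda$ on $E\oplus\eta E$, where $\bar\delta(P)=0$. The third then says that $\bar\delta(t_i\mu)=t_i\bar\delta(\mu)$, or equivalently that $\bar\delta(q)=q\,\bar\delta(1)$ for all $q\in\Pi_{\le\ell}$. Thus $J$ is trivial exactly when $P$ acts injectively on every $\DD_y$.

Choose a standard affine chart containing $y$, with coordinates $z_1,\dots,z_n$. Since $\vartheta_0+\dots+\vartheta_n=0$, a change of variables in $\GL_n(\ZZ)$ makes $t_j$ act through $z_j\,\partial/\partial z_j$. Then $\DD_y$ is a tensor product of modules over the rings $K[t_j]$. If $z_j(y)\ne0$, the $j$-th factor is free of rank one, generated by evaluation. If $z_j(y)=0$, it is $\bigoplus_{a\in\NN}K[t_j]/(t_j-a)$. So $\DD_y$ is a direct sum of domains, each obtained from $\Pi$ by giving integer values to some of the variables.

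If $P$ has no integer zero, then it is nonzero in each of these domains and acts injectively. If $P$ has a zero in $\NN^n$, then it kills a summand of $\DD_y$ for $y=[1:0:\dots:0]$. By Theorem \ref{thm:main}(c), all $\Psi_m$ are isomorphisms if and only if $P$ has no integer zero.
\end{proof}

\begin{thebibliography}{CCKW}
\bibitem[Adl]{Adl} A. Adler, \emph{Some recursively unsolvable problems in analysis}, Proc. Amer. Math. Soc. 22 (1969).
\bibitem[Bob]{Bob} G. Bobi\'nski, \emph{On moduli spaces for quasitilted algebras}, Algebra Number Theory 8 (2014).
\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[BC]{BC} A. Bottini and R. Carini, \emph{Semi-rigid stable sheaves: a criterion and examples}, arXiv:2603.09477.
\bibitem[CC]{CC} A. T. Carroll and C. Chindris, \emph{Moduli spaces of modules of Schur-tame algebras}, Algebr. Represent. Theory 18 (2015).
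\bibitem[CCKW]{CCKW} A. T. Carroll, C. Chindris, R. Kinser, and J. Weyman, \emph{Moduli spaces of representations of special biserial algebras}, Int. Math. Res. Not. (2020).
\bibitem[Che]{Che} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, arXiv:0809.0415.
\bibitem[Chi]{Chi} C. Chindris, \emph{On the invariant theory for tame tilted algebras}, Algebra Number Theory 7 (2013).
\bibitem[CK]{CK} C. Chindris and R. Kinser, \emph{Decomposing moduli of representations of finite-dimensional algebras}, Math. Ann. 372 (2018); arXiv:1705.10255.
\bibitem[DL]{DL} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984).
\bibitem[DW]{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).
\bibitem[DZ]{DZ} M. Domokos and A. N. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups 6 (2001).
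\bibitem[Gil]{Gil} C. Gilbert, \emph{Moduli of representations of strongly simply connected algebras of polynomial growth}, arXiv:2612.49619.
\bibitem[Her]{Her} I. N. Herstein, \emph{Noncommutative rings}, Carus Math. Monographs 15, 1968.
\bibitem[Hil]{Hil} L. Hille, \emph{Tilting line bundles and moduli of thin sincere representations of quivers}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat. 4 (1996).
\bibitem[Kin]{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[KL]{KL} R. Kinser and A. C. L\H{o}rincz, \emph{Representation varieties of algebras with nodes}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[Mat]{Mat} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.
\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
\bibitem[Sch]{Sch} A. H. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, 1985.
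\bibitem[Ser]{Ser} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.
\bibitem[Vac]{Vac} F. Vaccarino, \emph{Symmetric product as moduli space of linear representations}, arXiv:math/0608655.
\bibitem[Zip]{Zip} D. Ziplies, \emph{A characterization of the norm of an Azumaya algebra of constant rank through the divided powers algebra of an algebra}, Beitr\"age Algebra Geom. 22 (1986).
\end{thebibliography}

\end{document}
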